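\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}

\title[Stationary rainbow sets from a fast club]{A fast club proof of the stationary rainbow Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garti and Zhang proved, from a huge cardinal, that consistently every countable-to-one coloring of $[\omega_2]^2$ has a rainbow set of order type $\omega_1$ that is stationary in its supremum. Jakob and Zhang reduced the hypothesis to a stationary limit of weakly compact cardinals. We give a short proof from the latter hypothesis. The model is the L\'evy collapse, and the rainbow set is obtained by pressing down on a generic fast club. The same proof works with any regular uncountable cardinal in place of $\omega_1$.
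\end{abstract}

\maketitle

\section{Introduction}

Fix a regular uncountable cardinal $\mu$, and call a set \emph{small} if it has size less than $\mu$. The main case is $\mu=\omega_1$, where small means countable. A coloring $f$ of pairs of ordinals is \emph{${<}\mu$-bounded} if each color is used on a small set of pairs. A set $A$ is \emph{rainbow} if $f$ is injective on $[A]^2$. The relation
\[
\mu^+\to^{\rm poly}(\mu\text{-st})^2_{<\mu\text{-bdd}}
\]
says that every ${<}\mu$-bounded $f:[\mu^+]^2\to\mu^+$ has a rainbow set of order type $\mu$ that is stationary in its supremum. For $\mu=\omega_1$ it is written
\begin{equation}\label{rel}
\omega_2\to^{\rm poly}(\omega_1\text{-st})^2_{\omega\text{-bdd}}.
\end{equation}

\subsection*{Previous results}
For finite-to-one colorings, Todor\v{c}evi\'c \cite{T} proved that stationary rainbow sets consistently exist already on $\omega_1$. Abraham, Cummings and Smyth \cite{ACS} showed that under Martin's Maximum such colorings of $[\omega_2]^2$ have closed rainbow sets of order type $\omega_1$. For countable-to-one colorings we know of two approaches.

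Garti and Zhang \cite{GZ} proved the consistency of \eqref{rel} from a huge cardinal. They obtain a stationary form of Chang's Conjecture by combining a Kunen-style collapse with a mixed-support iteration. They then iterate Todor\v{c}evi\'c's ccc posets.

Jakob and Zhang \cite{JZ} proved the consistency of \eqref{rel} from a regular cardinal that is a stationary limit of weakly compact cardinals. This is the best upper bound known to us. From a supercompact cardinal they even obtain closed rainbow sets. To each coloring they associate a poset, with models as side conditions, that partitions $\omega_2$ into $\omega_1$ rainbow sets. They prove that it preserves $\omega_2$ under a hypothesis about ideals and transfinite games with regressive functions, and they obtain that hypothesis from a weakly compact cardinal.

\subsection*{What is new}
We give a new proof of the following statement.

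\begin{theorem}\label{main}
Let $\lambda>\mu$ be a regular cardinal in which the weakly compact cardinals form a stationary set. Then $\Col(\mu,{<}\lambda)$ forces
\[
\mu^+\to^{\rm poly}(\mu\text{\rm-st})^2_{<\mu\text{\rm-bdd}}.
\]
\end{theorem}

A huge cardinal is measurable, and a measurable cardinal is a stationary limit of weakly compact cardinals. So the case $\mu=\omega_1$ gives the main theorem of \cite{GZ}, with the improved hypothesis of \cite{JZ}. We do not lower that hypothesis further. The contribution is the simpler proof, which also covers $\mu>\omega_1$ at no cost.

The main observation is that, by pressing down, it suffices to find a club $c$ of order type $\mu$ in some ordinal such that, for stationarily many $\beta$, the one-variable function $f(\cdot,\beta)$ is injective on a tail of $c\cap\beta$. This can be arranged for one $\beta$ at a time, by a descending $\omega$-sequence in Jensen's fast club forcing. The conditions need not be rainbow, and the forcing does not mention $f$. Thus there is no amalgamation of conditions, and we need not show that the auxiliary forcing preserves $\omega_2$. We use no Chang's Conjecture, ideals, games or side conditions, and no result of \cite{ACS,GZ,JZ,T}.

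Several ingredients have earlier sources. Todor\v{c}evi\'c \cite{T} used a fast club on $\omega_1$ to prepare for his ccc poset. Avoiding color classes while working inside an elementary submodel is a theme of \cite{T,ACS,JZ}. Lemma~\ref{reflect} adapts Baumgartner's stationary reflection theorem \cite{B} from sets of points to families of small sets. The club $B$ at the end of Proposition~\ref{fast} is the usual normalization of a coloring \cite[Lemma~1]{ACS}.

\section{Standard facts}

For a set $I$ of ordinals, let $\CC_I$ consist of the small partial functions $r$ on $(I\setminus\mu)\times\mu$ with $r(\alpha,i)<\alpha$, ordered by reverse inclusion. Thus $\CC_\kappa=\Col(\mu,{<}\kappa)$, and $\CC_{\{\nu\}}\cong\Col(\mu,\nu)$ for $\nu\ge\mu$. For disjoint $I,J$ we have $\CC_{I\cup J}\cong\CC_I\times\CC_J$.

All our forcings are \emph{${<}\mu$-closed}: descending sequences of length less than $\mu$ have lower bounds. So they add no small sets of ordinals, and $\CC_I$ is the same ${<}\mu$-closed poset in all the extensions considered. We use four textbook facts; see \cite{J} and \cite[in particular \S14 and \S16]{C}.

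\begin{enumerate}
\item[(F1)] If $\kappa>\mu$ is inaccessible, then $\CC_\kappa\subseteq V_\kappa$ is $\kappa$-cc and forces $\kappa=\mu^+$ and $\mu^{<\mu}=\mu$.
\item[(F2)] A ${<}\mu$-closed forcing preserves stationary subsets of $\mu$, and hence of any ordinal of cofinality $\mu$.
\item[(F3)] If $\PP$ is separative and ${<}\mu$-closed, and $\nu=\nu^{<\mu}\ge|\PP|+\mu$, then $\PP\times\Col(\mu,\nu)$ is forcing equivalent to $\Col(\mu,\nu)$.
\item[(F4)] If $\kappa$ is weakly compact and $X\subseteq V_\kappa$, there is an elementary embedding $j:M\to M'$ with critical point $\kappa$ such that $V_\kappa,X\in M$. Here $M$ and $M'$ are transitive models of ZFC without Power Set, have size $\kappa$, and are closed under sequences of length less than $\kappa$.
\end{enumerate}

\section{Two lemmas about clubs}

\begin{lemma}\label{thin}
Let $g$ be a function on an ordinal $\beta$ with small fibers, and suppose that $g$ is injective on a small set $s\subseteq\beta$. Then every $\gamma<\beta$ of cofinality $\mu$ has a club $E$ such that $g$ is injective on $s\cup E$.
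\end{lemma}

\begin{proof}
Fix a club $e\subseteq\gamma$ of order type $\mu$. Let $E$ be the set of $\delta\in e$ such that the fiber of each point of $s\cup(e\cap\delta)$ meets $e$ only below $\delta$. A small union of fibers meets $e$ in a bounded set, so the usual closure argument shows that $E$ is a club. If $\delta\in E$, then $g(\delta)\ne g(\xi)$ for all $\xi\in s\cup(E\cap\delta)$.
\end{proof}

Until Section~\ref{final}, let $\kappa>\mu$ be weakly compact in $V$, let $G_\kappa$ be $\CC_\kappa$-generic, and put
\[
W=V[G_\kappa],\qquad \QQ=\CC_{[\kappa,\kappa^+)}.
\]
In $W$ we have $\kappa=\mu^+$, and $\QQ$ forces $\cf(\kappa)=\mu$. Say that a family $R$ \emph{guesses clubs in $\gamma$} if every club of $\gamma$ has a subset that belongs to $R$.

\begin{lemma}\label{reflect}
In $W$, let $R$ be a family of small subsets of $\kappa$. If some $q\in\QQ$ forces that $R$ guesses clubs in $\kappa$, then in $W$ the family $R$ guesses clubs in some $\gamma<\kappa$ of cofinality $\mu$.
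\end{lemma}

\begin{proof}
The members of $R$ lie in $V_\kappa$, so $R$ has a $\CC_\kappa$-name $\dot R\subseteq V_\kappa$. In $V$, take $j:M\to M'$ as in (F4) with $\dot R\in M$. Then $j$ fixes $V_\kappa$ pointwise, $j(\kappa)<\kappa^+$, and $j(\CC_\kappa)=\CC_{j(\kappa)}$.

Let $H\ni q$ be $\QQ$-generic over $W$, and let $G'$ be the restriction of $G_\kappa\times H$ to $\CC_{j(\kappa)}$. Since $j[G_\kappa]=G_\kappa\subseteq G'$, the embedding lifts in $W[H]$ to
\[
j:M[G_\kappa]\to M'[G'],
\]
and $R\subseteq j(R)$. In $M'[G']$ the ordinal $\kappa<j(\kappa)$ has cofinality $\mu$. Each club of $\kappa$ in that model belongs to $W[H]$, so it includes a member of $R$, and hence of $j(R)$. By elementarity, $M[G_\kappa]$ satisfies that $R$ guesses clubs in some $\gamma<\kappa$ of cofinality $\mu$. This also holds in $W$, because by the $\kappa$-cc every bounded subset of $\kappa$ in $W$ belongs to $M[G_\kappa]$.
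\end{proof}

\section{A fast club contains a stationary rainbow set}

In $W$, let $\PP$ be $\QQ$ followed by Jensen's fast club forcing on the ordinal $\kappa$. Explicitly, a condition is a triple $p=(q,a,\dot C)$ where
\begin{itemize}
\item $q\in\QQ$;
\item the \emph{stem} $a$ is a small subset of $\kappa$ that contains the supremum of each of its nonempty subsets;
\item $\dot C$ is a nice $\QQ$-name, forced by every condition to be a club of $\kappa$ lying strictly above $a$.
\end{itemize}
We put $(q',a',\dot C')\le(q,a,\dot C)$ if
\[
q'\le q,\qquad a'\supseteq a,\qquad q'\Vdash (a'\setminus a)\cup\dot C'\subseteq\dot C,
\]
and we identify equivalent conditions. Note that stems grow by end-extension. If $q'\le q$ forces $\xi\in\dot C$, then $(q',a\cup\{\xi\},\dot C\setminus(\xi+1))$ extends $p$. So arbitrarily large points can be added to any stem.

The poset is separative: if $p'\not\le p$, we can extend $p'$ so as to contradict $q$, or exclude a point of $a$, or have a stem point forced to be outside $a\cup\dot C$.

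It is also ${<}\mu$-closed. Given a descending sequence $(q_i,a_i,\dot C_i)$ of length less than $\mu$, take $\bigcup_i q_i$, the closure $a$ of $\bigcup_i a_i$, and a name for the part of $\bigcap_i\dot C_i$ above $a$. The only possible new point of $a$ is its maximum. This point is forced into each $\dot C_i$, being a limit of points forced into $\dot C_i$.

Hence the union $c$ of the stems in a generic filter is a club of $\kappa$ whose proper initial segments are small. Since no small sets of ordinals are added, $c$ has order type $\mu$.

\begin{proposition}\label{fast}
Let $f\in W$ be a ${<}\mu$-bounded coloring of $[\kappa]^2$. Then $\PP$ forces that $c$ has a rainbow subset that is stationary in $\kappa$.
\end{proposition}

\begin{proof}
We first show that
\[
S=\{\beta<\kappa:\ f(\cdot,\beta)\text{ is injective on }c\cap(\eta,\beta)\text{ for some }\eta<\beta\}
\]
is forced to be stationary. Work in $W$, and fix $p_0\in\PP$ and a $\PP$-name $\dot D$ for a club of $\kappa$. For $\xi<\kappa$, let $\mathcal D_\xi$ be the set of conditions $(q,a,\dot C)$ that force $\dot D$ to meet the interval $(\xi,\sup a)$. This set is dense: decide a point of $\dot D$ above $\xi$, and then add a larger point to the stem.

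\smallskip
\emph{Step 1: the ways to enter $\mathcal D_\xi$ guess clubs.}
For $p=(q,a,\dot C)\in\PP$ and $\xi<\kappa$, put
\[
R(p,\xi)=\{a'\setminus a:\ (q',a',\dot C')\in\mathcal D_\xi\text{ extends }p\}.
\]
Then $q$ forces that $R(p,\xi)$ guesses clubs in $\kappa$. Indeed, let $r\le q$ and let $\dot E$ be a $\QQ$-name for a club of $\kappa$. Extend $(r,a,\dot C\cap\dot E)$ to some $(q',a',\dot C')\in\mathcal D_\xi$. Then $a'\setminus a\in R(p,\xi)$, and $q'\le r$ forces $a'\setminus a\subseteq\dot E$.

By Lemma~\ref{reflect}, $R(p,\xi)$ guesses clubs in some $\gamma<\kappa$ of cofinality $\mu$.

\smallskip
\emph{Step 2: forcing a point into $S\cap\dot D$.}
Let $\theta$ be a sufficiently large regular cardinal. Take $N\prec H(\theta)$ of size $\mu$, with $\mu+1\subseteq N$ and $\kappa,\PP,p_0,\dot D\in N$, such that $\beta=N\cap\kappa$ has cofinality $\omega$. The union of an $\in$-increasing $\omega$-chain of elementary submodels will do. Since $\mu^{<\mu}=\mu$, every small subset of an ordinal $\gamma<\beta$ belongs to $N$. Fix ordinals $\xi_n<\beta$, for $n<\omega$, with supremum $\beta$.

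Starting with $p_0$, we choose a descending sequence of conditions $p_n\in N$, with stems $a_n$, such that
\[
p_{n+1}\in\mathcal D_{\xi_n}\qquad\text{and}\qquad f(\cdot,\beta)\text{ is injective on }a_n\setminus a_0.
\]
Suppose $p_n$ is given. As $a_n\in N$ is small, $a_n\subseteq\beta$. By Step~1 and elementarity, $R(p_n,\xi_n)$ guesses clubs in some $\gamma<\beta$ of cofinality $\mu$. This applies to all clubs of $\gamma$ in $W$, whether or not they lie in $N$. By Lemma~\ref{thin}, there is a club $E\subseteq\gamma$ such that $f(\cdot,\beta)$ is injective on $(a_n\setminus a_0)\cup E$. Choose $b\in R(p_n,\xi_n)$ with $b\subseteq E$. Being a small subset of $\gamma$, the set $b$ belongs to $N$. So by elementarity there is $p_{n+1}\le p_n$ in $N\cap\mathcal D_{\xi_n}$ with stem $a_n\cup b$, as required.

Let $p_\omega$ be a lower bound of the sequence. Since $\xi_n<\sup a_{n+1}<\beta$ for all $n$, the condition $p_\omega$ forces that $c\cap\beta=\bigcup_n a_n$. It therefore forces $\beta\in S$, with witness $\eta=\sup a_0$. It also forces that $\dot D$ is unbounded in $\beta$, and so that $\beta\in\dot D$. Thus $S$ is forced to be stationary.

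\smallskip
\emph{Step 3: pressing down.}
In $W$, where $\kappa$ is regular, the set
\[
B=\{\beta<\kappa:\ \text{no color used on $[\beta]^2$ is used outside $[\beta]^2$}\}
\]
is a club, because $f$ is ${<}\mu$-bounded. It remains a club in the extension by $\PP$, where we now work.

If $\beta\in S\cap B$ is a limit point of $c$, the witness $\eta$ to $\beta\in S$ can be taken in $c\cap\beta$. Identify $c$ with $\mu$ and apply Fodor's lemma. We get a stationary $A\subseteq S\cap B\cap c$ on which the witness is a fixed $\eta$. In particular $\eta<\min A$.

Consider two distinct pairs from $A$. If their maxima differ, so do their colors, since the larger maximum is in $B$. If they have the same maximum $\beta$, their colors differ because $A\cap\beta\subseteq c\cap(\eta,\beta)$. So $A$ is rainbow.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

The cardinal $\lambda$ is inaccessible. Let $G$ be $\CC_\lambda$-generic, so that $\lambda=\mu^+$ in $V[G]$. Let $f:[\lambda]^2\to\lambda$ be ${<}\mu$-bounded in $V[G]$, and let $\dot f$ be a name for it that is forced to be a function from $[\lambda]^2$ to $\lambda$.

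In $V$, choose for each $x\in[\lambda]^2$ a maximal antichain $Z_x$ deciding $\dot f(x)$. By the $\lambda$-cc, club many $\kappa<\lambda$ satisfy $Z_x\subseteq\CC_\kappa$ for all $x\in[\kappa]^2$. Fix a weakly compact $\kappa>\mu$ with this property, and put $W=V[G\cap\CC_\kappa]$. Then $f\restriction[\kappa]^2$ belongs to $W$ and is ${<}\mu$-bounded there.

In $W$, the cardinal $\lambda$ is still inaccessible, and the poset $\PP$ of the previous section has size less than $\lambda$. Apply (F3) at one coordinate $\nu\in[\kappa,\lambda)$ with $\nu=\nu^{<\mu}\ge|\PP|$. It shows that $\CC_{[\kappa,\lambda)}$ is equivalent to $\PP\times\CC_{[\kappa,\lambda)}$. Hence there is a filter $K\in V[G]$, $\PP$-generic over $W$, such that $V[G]$ is an extension of $W[K]$ by ${<}\mu$-closed forcing.

By Proposition~\ref{fast}, $W[K]$ contains an $f$-rainbow set $A$ of order type $\mu$ that is stationary in $\sup A=\kappa$. By (F2), $A$ remains stationary in $V[G]$. \qed

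\end{document}
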